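\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb{C}}\def\bE{\mathbb{E}}\def\bN{\mathbb{N}}\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}\def\bT{\mathbb{T}}\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
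\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\KL}{KL}

\title[Sharp sample complexity for inverse problems]{Sharp sample complexity for sparse inverse problems and for the sparse Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberti, Felisi, Santacesaria and Trapasso developed a theory of compressed sensing for ill-posed problems with Hilbert-valued measurements and applied it to sparse angle tomography. We improve both their abstract theorem and its application, for the same reconstruction methods. In the abstract theorem, we remove the squared condition number of the truncated forward map and two logarithmic factors from the number of samples.

For the Radon transform, in the parallel-beam and fan-beam geometries, we show that all signals that are $s$-sparse in a basis of compactly supported wavelets are stably recovered from
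\[
m\gtrsim s \ \text{ equispaced angles},\qquad\text{or}\qquad m\gtrsim s\log s\ \text{ random angles}.
\]
There are no hidden logarithms, and the constants do not depend on the resolution. When the resolution is fine enough, neither condition can be improved by any reconstruction method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}
Compressed sensing (CS) relates the number of measurements needed to recover a signal to its sparsity \cite{FR}. Its classical results concern scalar samples of an isometry. Inverse problems (IP) depart from this model in two ways: the forward map is usually compact, and one measurement may be a whole function, such as a tomographic projection.

A theory that allows for both features was built by Alberti, Felisi, Santacesaria and Trapasso \cite{AFST} and continued in \cite{AFST2}. Let $s$ be the sparsity, $M$ the dimension of the reconstruction space, $B$ the coherence, and $G$ the square root of the Gram matrix of the truncated forward map. The main theorem of \cite{AFST} (Theorem 3.5 there; we follow the numbering of the arXiv version) gives stable recovery with probability $1-\gamma$ from
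\begin{equation}\label{eq:old}
m\gtrsim \tau'\max\{\log^3\tau'\log M,\log(1/\gamma)\},\qquad \tau'=B^2\|G^{-1}\|^4\|G\|^2s,
\end{equation}
random samples. For the Radon transform and wavelets of scale at most $j_0$, two results are obtained in \cite[Theorems 4.4 and 4.5]{AFST}. For fixed $\gamma$, they require
\begin{equation}\label{eq:old-radon}
m\gtrsim 2^{j_0}s\,j_0\log^3(2^{j_0}s)\qquad\text{and}\qquad m\gtrsim s\,j_0\log^3s
\end{equation}
random angles, respectively. The first concerns plain $\ell^1$ minimization. The second concerns a weighted problem, and its $L^2$ error bound carries a factor $2^{j_0/2}$ in front of the weighted sparsity term. Both conditions deteriorate with the resolution, and neither covers equispaced angles.

\subsection{Main contributions}
\subsubsection{Sample complexity of sparse ill-posed IP}
Let $x^\dagger\in\bC^M$ be the coefficients of the unknown, and let $\widehat x$ minimize the $\ell^1$ norm among the vectors that fit $m$ random measurements up to the noise level $\beta$. Let $c_\nu$ be a lower bound for the sampling density. Without weights and truncation error, Theorem~\ref{thm:main} takes the following form.

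\begin{theorem*}
There are absolute constants $C_0,C_1$ such that, if $\tau=B^2\|G^{-1}\|^2s$ and
\[
m\ge C_0\,\tau\big(\log(2+\tau)\log(2+M/s)+\log(1/\gamma)\big),
\]
then with probability at least $1-\gamma$, for all $x^\dagger$,
\[
\|x^\dagger-\widehat x\|_2\le 2\frac{\sigma_s(x^\dagger)_1}{\sqrt s}+C_1c_\nu^{-1/2}\|G^{-1}\|\beta .
\]
\end{theorem*}

Here $\sigma_s(\cdot)_1$ is the $\ell^1$ distance to the $s$-sparse vectors. Notice that $\tau'/\tau=\|G\|^2\|G^{-1}\|^2$, which is large for an ill-posed problem. Proposition~\ref{prop:opt} shows that the new condition is optimal, logarithms included, in a wide range of parameters.

\subsubsection{The sparse Radon transform}
For tomography we go further than the abstract theorem allows, by a deterministic argument. The next statement summarizes Theorems~\ref{thm:radon} and~\ref{thm:lower} for plain $\ell^1$ minimization.

\begin{theorem*}
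Let $s\ge2$. Take $m\ge C_0s$ equispaced angles, or $m\ge C_0s\log(s/\gamma)$ independent uniform angles. Then (with probability at least $1-\gamma$ in the second case), for every $j_0$ and every signal $u^\dagger$ whose wavelet coefficients $x^\dagger$ vanish beyond the scale $j_0$,
\[
\|u^\dagger-\widehat u\|_{L^2}\le 2\frac{\sigma_s(x^\dagger)_1}{\sqrt s}+C_12^{j_0/2}\beta .
\]
The constants depend only on the wavelets and on the geometry. Conversely, let $2^{j_0}\ge s^3$, let $s$ be large and $\gamma\le1/2$. Then any method that satisfies an estimate of this form needs $m\gtrsim s$ angles, and $m\gtrsim s\log(s/\gamma)$ if they are independent and uniform.
\end{theorem*}

Thus the error bound that required the first condition in \eqref{eq:old-radon} holds with fewer angles than the second condition asks for. For signals with nonlinear approximation rate $p$ and linear approximation rate $a$, the convergence rate improves from $(\log^4m/m)^{ap/(a+p)}$ to $m^{-p}$ for equispaced angles, and to $(\log m/m)^p$ for random ones (Corollary~\ref{cor:rates}).

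The proof rests on one observation. After a suitable filtering, the inner product of the projections of two wavelets has bounded variation as a function of the angle, uniformly in their scales and positions. The filter appears only in the analysis.

\subsection{Related research}
For scalar measurements, the abstract problem is that of bounded Riesz systems. Building on Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR}, Adcock, Brugiapaglia and Gupta \cite[Theorem 2.5]{ABG} obtain the robust null space property from $m\gtrsim\tau(\log^2(2\tau)\log(2M)+\log(1/\gamma))$ samples, with the same $\tau$ as ours. We follow these works in treating all vectors with a small ratio of $\ell^1$ to $\ell^2$ norm at once, which is what removes the condition number. Our bound saves a factor $\log\tau$, replaces $\log M$ with $\log(M/s)$, and allows Hilbert-valued measurements.

For scalar samples of orthogonal matrices with entries of constant modulus, Burstein, Iosevich and Krause \cite{BIK} recently proved the restricted isometry property with $s\log s\log(M/s)$ rows; see also \cite{BIK2}. This improves on Haviv and Regev \cite{HR} and matches the lower bound of \cite{BLLMR}. Our abstract theorem uses their method of \emph{entropic descent}. The representation of the signal by a measure of small entropy, the use of a single potential for all amplitude levels, and the counting of correction records on a double sample are due to them. The scalar case of Theorem~\ref{thm:main} should be regarded as an adaptation of their argument. In the Hilbert-valued case a correction has a direction, which cannot be recorded with a bounded number of bits. Our contribution is to descend along Gaussian directions, so that one sign per step suffices in every dimension.

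Concerning tomography, the ramp filter is classical, as is the principle that a number of angles proportional to the bandwidth suffices without sparsity \cite{Nat}. Functions that are invisible from finitely many directions were studied by Logan \cite{Log}, and our lower bound uses an approximate, wavelet-compressible function of this kind. Guarantees for Dirac masses and for well separated discs are given in \cite{DDP} and \cite{KDEW}. Our upper bound is in the spirit of coherence arguments \cite[Chapter 5]{FR}, combined with a quadrature estimate of Koksma type. We know of no earlier improvement of \eqref{eq:old-radon}.

\subsection{Discussion and open questions}
\begin{itemize}
\item We prove that the abstract bound is optimal only when $B\|G^{-1}\|$ is at most a power of $s$. We do not know whether $\log\tau$ can always be replaced by $\log s$.
\item For tomography, the upper bound is of order $\min\{s,2^{j_0}\}$, and we match it for $s\le2^{j_0/3}$. The remaining range is open.
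\item As in \cite{AFST}, the noise is deterministic and the detector variable is not discretized.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes the setting. The abstract results are stated in Section~\ref{sec:main}, and those on tomography in Section~\ref{sec:radon}. Section~\ref{sec:proofs} contains the proofs, except for that of the probabilistic estimate in Theorem~\ref{thm:entropy}, which is given in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}

\subsection{Weighted setup and notation}
Let $\Gamma$ be a countable set and $\Lambda\subseteq\Gamma$ a subset with $M<\infty$ elements. We view $\ell^2(\Lambda)$ as a subspace of $\ell^2(\Gamma)$, with embedding $\iota$ and orthogonal projection $P$, and set $P^\perp=I-P$. Given weights $\omega_i\ge1$, we write
\[
\omega(S)=\sum_{i\in S}\omega_i^2,\qquad \|x\|_{1,\omega}=\sum_i\omega_i|x_i|,\qquad
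\sigma_s(x)_{1,\omega}=\inf_{\omega(S)\le s}\|x_{S^c}\|_{1,\omega},
\]
where $x_S$ is the restriction of $x$ to $S$. We drop $\omega$ when $\omega\equiv1$. We also set $[n]=\{1,\dots,n\}$, $\bT=\bR/2\pi\bZ$ and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. Fourier transforms are unitary.

\subsection{Dictionaries, measurements and the minimization problem}\label{sec:setting}
We work in the framework of \cite{AFST}.

\subsubsection*{Dictionary and forward map}
Let $\cH_1,\cH_2$ be separable complex Hilbert spaces, and let $(\phi_i)_{i\in\Gamma}$ be an orthonormal basis of $\cH_1$ with analysis operator $\Phi$. Let $(\cT,\mu)$ be a measure space, and let $F_t\colon\cH_1\to\cH_2$, $t\in\cT$, be linear maps with $\|F_t\|\le C_F$. We assume that $(Fu)(t)=F_tu$ defines a bounded operator $F\colon\cH_1\to L^2_\mu(\cT;\cH_2)$, and we put
\[
G=\sqrt{P\Phi F^*F\Phi^*\iota}.
\]

\subsubsection*{Samples and noise}
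Let $\nu=f_\nu\,\mu$ be a probability measure. For an unknown $u^\dagger=\Phi^*x^\dagger$ and points $t_1,\dots,t_m\in\cT$, the data are
\[
y_k=F_{t_k}u^\dagger+\varepsilon_k,\qquad \|\varepsilon_k\|_{\cH_2}\le\beta .
\]
We define $Ax=m^{-1/2}(F_{t_k}\Phi^*x)_{k}$ and $y=m^{-1/2}(y_k)_k$, both in $\cH_2^m$. The letter $r$ denotes an upper bound for $\|P^\perp x^\dagger\|_2$.

\subsubsection*{Minimization problem}
The reconstruction $\widehat x$ is any solution of
\begin{equation}\label{eq:bp}
\min_{x\in\ell^2(\Lambda)}\|x\|_{1,\omega}\quad:\quad\|Ax-y\|\le\eta .
\end{equation}
We call $\eta$ \emph{admissible} if $\|APx^\dagger-y\|\le\eta$. In this case a solution exists. Every $\eta\ge\beta+\|AP^\perp x^\dagger\|$ is admissible, so one can take $\eta=\beta$ when $r=0$.

\section{A general result on sample complexity}\label{sec:main}

\subsection{Main result}
\begin{assumption}\label{ass}
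The matrix $G$ is invertible, $0<c_\nu\le f_\nu\le1$, and for some $B\ge1$
\[
\|F_t\phi_i\|_{\cH_2}\le B\sqrt{f_\nu(t)}\,\omega_i,\qquad t\in\cT,\ i\in\Lambda .
\]
\end{assumption}

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,C_1\ge1$ with the following property. In the setting of Section~\ref{sec:setting}, let Assumption~\ref{ass} hold. Let $s\ge1$, $\gamma\in(0,1)$ and $\tau=B^2\|G^{-1}\|^2s$. Draw $t_1,\dots,t_m$ independently from $\nu$, where
\begin{equation}\label{eq:m}
m\ge C_0\,\tau\Big(\log(2+\tau)\log\Big(2+\frac{\omega(\Lambda)}s\Big)+\log\frac1\gamma\Big).
\end{equation}
\begin{enumerate}
\item[(i)] With probability at least $1-\gamma$, for all $x^\dagger$, all data and all admissible $\eta$, every solution of \eqref{eq:bp} satisfies
\begin{align*}
\|Px^\dagger-\widehat x\|_2&\le2\frac{\sigma_s(Px^\dagger)_{1,\omega}}{\sqrt s}+C_1c_\nu^{-1/2}\|G^{-1}\|\eta,\\
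\|Px^\dagger-\widehat x\|_{1,\omega}&\le6\,\sigma_s(Px^\dagger)_{1,\omega}+2C_1\sqrt s\,c_\nu^{-1/2}\|G^{-1}\|\eta .
\end{align*}
\item[(ii)] Fix $x^\dagger$ and let $C_3\ge2\|F\Phi^*P^\perp\|\|G^{-1}\|+C_F$. With probability at least $1-\gamma$, the value $\eta=\beta+C_3\|G^{-1}\|^{-1}r$ is admissible. With this choice, with probability at least $1-2\gamma$,
\[
\|x^\dagger-\widehat x\|_2\le2\frac{\sigma_s(Px^\dagger)_{1,\omega}}{\sqrt s}+C_1c_\nu^{-1/2}\big(\|G^{-1}\|\beta+C_3r\big)+r .
\]
\end{enumerate}
\end{theorem}

These are the conclusions of \cite[Theorem 3.5]{AFST}, with \eqref{eq:m} in place of \eqref{eq:old}. That theorem also assumes $s\ge\|\omega\|_\infty^2/4$, which we do not need; under this assumption $\omega(\Lambda)/s\le4M$.

\subsection{Quasi-diagonalization}
Suppose now that the indices are pairs $(j,n)$, where $j\ge0$ is a scale, that $\Lambda=\{(j,n):j\le j_0\}$, and that $\omega\equiv1$.

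\begin{corollary}\label{cor:qd}
Let $0<c_\nu\le f_\nu\le1$, $B\ge1$, $c>0$, $0\le d\le b$ and $W=\diag(2^{bj})$. Assume that
\[
\|F\Phi^*x\|^2\ge c\|W^{-1}x\|_2^2\quad(x\in\ell^2(\Lambda)),\qquad
\|F_t\phi_{j,n}\|_{\cH_2}\le B2^{-dj}\sqrt{f_\nu(t)} .
\]
Let $\zeta\in[0,1]$, and let \eqref{eq:m} hold with
\[
\tau=c^{-1}B^2\max\{2^{2(b-d)j_0},2^{2(1-\zeta)bj_0}\}\,s .
\]
Then, with probability at least $1-\gamma$, for all $x^\dagger$ and all admissible $\eta$, every minimizer of $\|W^{-\zeta}x\|_1$ under the constraint in \eqref{eq:bp} satisfies
\[
\|W^{-\zeta}(Px^\dagger-\widehat x)\|_2\le2\frac{\sigma_s(W^{-\zeta}Px^\dagger)_1}{\sqrt s}+C_1(c\,c_\nu)^{-1/2}2^{(1-\zeta)bj_0}\eta .
\]
\end{corollary}

In \cite[Theorem 3.11]{AFST} and in \cite{AFST2}, the quantity $\tau$ contains the product of the two powers of $2$ instead of their maximum.

\subsection{Optimality}
\begin{proposition}\label{prop:opt}
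There is $c>0$ such that the following holds. Let $K\ge1$, $M=2^n$ and $s=2^k$ with $\min\{k,n-k\}\ge12\log_2n$. There is a model with $B=1$, $f_\nu\equiv1$, $\omega\equiv1$ and $\|G^{-1}\|=K$ in which, for
\[
m\le cK^2s\log s\log(M/s),
\]
the kernel of $A$ contains a nonzero $s$-sparse vector with probability $1-o(1)$ as $n\to\infty$.
\end{proposition}

If $K$ is at most a fixed power of $s$, this matches \eqref{eq:m} for fixed $\gamma$.

\section{The sparse Radon transform}\label{sec:radon}

\subsubsection*{Compactly supported wavelets}
As in \cite[Section 4]{AFST}, we take the separable orthonormal wavelet basis of $L^2(\bR^2)$ generated by a compactly supported scaling function and mother wavelet of class $C^2$. The scaling functions have index $j=0$. Let $\Gamma$ index the elements whose support meets the unit ball $\cB_1$, and let $\cH_1\supseteq L^2(\cB_1)$ be their closed span. Fix $1\le\rho_0<\rho$ such that all these supports lie in $\cB_{\rho_0}$. For $j_0\in\bN$ we set
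\[
\Lambda=\{(j,n)\in\Gamma:j\le j_0\},\qquad V_{j_0}=\Phi^*\ell^2(\Lambda),\qquad W=\diag(2^{j/2})_{(j,n)\in\Gamma}.
\]

\subsubsection*{The Radon and the fan beam transform}
For $\theta\in\bT$ and $e_\theta=(\cos\theta,\sin\theta)$, let
\[
\cR_\theta u(y)=\int_\bR u(ye_\theta+te_{\theta+\pi/2})\diff t,\qquad
\cD_\theta u(\alpha)=\int_\bR u(\rho e_\theta+te_{\theta+\alpha})\diff t ,
\]
where $y\in\bR$ and $|\alpha|<\pi/2$. We extend $\cD_\theta u$ by zero, so that $\cH_2=L^2(\bR)$ in both cases. Throughout this section $F$ is either $\cR$ or $\cD$, the sampling points are angles $\theta_1,\dots,\theta_m$, and constants depend only on the wavelets, $\rho_0$ and $\rho$ unless we say otherwise. For $\zeta\in[0,1]$, let $\widehat u=\Phi^*\widehat x$, where $\widehat x$ solves
\begin{equation}\label{eq:bp-radon}
\min_{x\in\ell^2(\Lambda)}\|W^{-\zeta}x\|_1\quad:\quad\frac1m\sum_{k=1}^m\|F_{\theta_k}\Phi^*x-y_k\|_{L^2}^2\le\eta^2 .
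\end{equation}
The problems of \cite[Theorems 4.4 and 4.5]{AFST} correspond to $\zeta=0$ and $\zeta=1$.

\subsubsection*{Main results}
\begin{definition}
The angles $\theta_1,\dots,\theta_m$ are \emph{$N$-balanced} if each arc $[2\pi(l-1)/N,2\pi l/N)$, $l\in[N]$, contains at least $m/(2N)$ and at most $2m/N$ of them.
\end{definition}

\begin{theorem}\label{thm:radon}
There are $C_0,C_1\ge2$ with the following property. Let $j_0\in\bN$, $s\ge1$, $\zeta\in[0,1]$, and let $N$ be an integer with
\[
N\ge C_0\min\{s,2^{j_0}\}.
\]
\begin{enumerate}
\item[(i)] If the angles are $N$-balanced, then for all $u^\dagger\in\cH_1$, all data and all admissible $\eta$, every solution of \eqref{eq:bp-radon} satisfies
\begin{align}
\|W^{-\zeta}(Px^\dagger-\widehat x)\|_2&\le2\frac{\sigma_s(W^{-\zeta}Px^\dagger)_1}{\sqrt s}+C_12^{(1-\zeta)j_0/2}\eta,\label{eq:rec1}\\
\|u^\dagger-\widehat u\|_{L^2}&\le2^{1+\zeta j_0/2}\frac{\sigma_s(W^{-\zeta}Px^\dagger)_1}{\sqrt s}+C_12^{j_0/2}\eta+r.\label{eq:rec2}
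\end{align}
Moreover, $\eta$ is admissible as soon as
\begin{equation}\label{eq:adm}
\eta\ge\beta+C_1\big(2^{-j_0/2}r+N^{-1/2}\|W^{-1}P^\perp x^\dagger\|_1\big).
\end{equation}
\item[(ii)] The angles $\theta_k=2\pi k/m$ are $N$-balanced if $m\ge N$. Independent uniform angles are $N$-balanced with probability at least $1-\gamma$ if $m\ge8N\log(2N/\gamma)$.
\item[(iii)] For independent uniform angles and fixed $u^\dagger$, with probability at least $1-\gamma$ the value $\eta=\beta+C_1\Theta2^{-j_0/2}r$ is admissible, where
\[
\Theta^2=\min\{1/\gamma,\ 1+2^{j_0}\log(1/\gamma)/m\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 4.4]{AFST} the factor $\Theta$ is bounded, so that result is contained in Theorem~\ref{thm:radon}. In \cite[Theorem 4.5]{AFST} the truncation term is stated without $\Theta$ also when $m<2^{j_0}\log(1/\gamma)$. We do not claim this. The difference disappears if $r=0$, and affects only a constant if $\gamma$ is fixed.
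\end{remark}

We turn to necessary conditions. These must involve stability, since a single parallel-beam projection of irrational slope already determines an element of $V_{j_0}$. Indeed, such an element is a finite combination of lattice translates of one scaling function. The Fourier transform of its projection is then a nonzero entire function times an exponential sum with distinct frequencies.

\begin{definition}
Fix $j_0$ and $\zeta$, and let $K\ge1$. The angles are \emph{$(s,K)$-stable} if there is a map $(y,\beta)\mapsto\widehat x\in\ell^2(\Lambda)$, of any kind, such that
\[
\|W^{-\zeta}(x^\dagger-\widehat x)\|_2\le K\Big(\frac{\sigma_s(W^{-\zeta}x^\dagger)_1}{\sqrt s}+2^{(1-\zeta)j_0/2}\beta\Big)
\]
for all $u^\dagger\in V_{j_0}\cap L^2(\cB_1)$, all $\beta\ge0$ and all noise with $\max_k\|\varepsilon_k\|_{L^2}\le\beta$.
\end{definition}

Let $\Delta$ be the length of the longest open arc of $\bR/\pi\bZ$ that contains no $\theta_k$.

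\begin{theorem}\label{thm:lower}
There are $c,C_2,C_3>0$ such that the following holds whenever $\zeta\in[0,1]$, $K\ge1$ and $1\le s\le2^{j_0/3}$.
\begin{enumerate}
\item[(i)] If the angles are $(s,K)$-stable, then $\Delta\le C_2K^2/s$. In particular, $m\ge cs/K^2$.
\item[(ii)] Let $s\ge C_3K^2$ and $\gamma\le1/2$. If $m$ independent uniform angles are $(s,K)$-stable with probability at least $1-\gamma$, then
\[
m\ge c\,\frac s{K^2}\log\frac s{K^2\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $F=\cR$ and $s\le2^{j_0/3}$ we obtain a characterization: up to constants, a set of angles is stable if and only if $\Delta\lesssim1/s$. Indeed, let $N=\lceil C_0s\rceil$ and $\Delta<2\pi/N$. Each of the $N$ arcs contains some $\theta_k$ or $\theta_k+\pi$, and $\cR_{\theta+\pi}u(y)=\cR_\theta u(-y)$. It suffices to keep one angle per arc and apply Theorem~\ref{thm:radon}.
\end{remark}

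Finally, we express the error in terms of the noise and of the number of angles.

\begin{corollary}\label{cor:rates}
Suppose that, for some $a,p,C>0$ and all $s,j\in\bN$,
\[
\sigma_s(x^\dagger)_1\le Cs^{1/2-p},\qquad\Big(\sum_{j'>j}\sum_n|x^\dagger_{j',n}|^2\Big)^{1/2}\le C2^{-aj}.
\]
Let $\beta\in(0,1)$, $j_0=\lceil\frac2{2a+1}\log_2(1/\beta)\rceil$ and $\zeta=0$, and let the angles be $N$-balanced with $N\ge C_0$. There are $C',C''$, depending also on $a,p,C$, such that the choice $\eta=C'(\beta+2^{-j_0/2}N^{-p})$ gives
\[
\|u^\dagger-\widehat u\|_{L^2}\le C''\big(N^{-p}+\beta^{\frac{2a}{2a+1}}\big).
\]
\end{corollary}

One can take $N=m$ for equispaced angles and $N\asymp m/\log(m/\gamma)$ for random ones. In \cite[Theorem 4.6]{AFST} the first term is $\beta^{-2p/(2a+1)}m^{-p}$, up to logarithms.

\begin{example}[Cartoon-like images]
At scale $j$, a cartoon-like image has $O(2^j)$ coefficients of size $O(2^{-j})$, and the other $O(2^{2j})$ have size $O(2^{-2j})$ \cite[Section 5.7]{AFST}. Hence $\|P^\perp x^\dagger\|_2$ and $\|W^{-1}P^\perp x^\dagger\|_1$ are both $O(2^{-j_0/2})$. Take $2^{j_0}\asymp1/\beta$, $s=M$ and $m=N=\lceil C_02^{j_0}\rceil$ equispaced angles. By \eqref{eq:adm}, a value $\eta\asymp\beta$ is admissible, and \eqref{eq:rec2} gives the error $O(\beta^{1/2})$. This uses $m\asymp\beta^{-1}$ angles, against $\beta^{-2}$ up to logarithms in \cite[Example 4.7]{AFST}. Sparsity plays no role in this regime.
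\end{example}

\section{Proofs of the main results}\label{sec:proofs}

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. From Section~\ref{sec:prelim-radon} on, implicit constants may depend on the wavelets, $\rho_0$ and $\rho$, but never on $j_0$, $s$, $\zeta$ or the angles.

\subsection{Preliminary results}
The first lemma is the standard null space argument \cite[Chapter 4]{FR}, in a form that avoids sparse decompositions.

\begin{lemma}[\textbf{Null space inequality $\Rightarrow$ recovery}]\label{lem:nsp}
Let $A\colon\ell^2(\Lambda)\to\cH_2^m$ be linear and satisfy
\begin{equation}\label{eq:nsp}
\|x\|_2\le\frac{\|x\|_{1,\omega}}{3\sqrt s}+C_A\|Ax\|,\qquad x\in\ell^2(\Lambda).
\end{equation}
If $x^\circ\in\ell^2(\Lambda)$, $\|Ax^\circ-y\|\le\eta$ and $\widehat x$ solves \eqref{eq:bp}, then, with $\sigma=\sigma_s(x^\circ)_{1,\omega}$,
\[
\|x^\circ-\widehat x\|_2\le2\sigma/\sqrt s+6C_A\eta,\qquad\|x^\circ-\widehat x\|_{1,\omega}\le6\sigma+12\sqrt s\,C_A\eta .
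\]
\end{lemma}
\begin{proof}
Let $h=\widehat x-x^\circ$, and let $S$ attain the infimum that defines $\sigma$. From $\|\widehat x\|_{1,\omega}\le\|x^\circ\|_{1,\omega}$ we get $\|h_{S^c}\|_{1,\omega}\le\|h_S\|_{1,\omega}+2\sigma$. By the Cauchy--Schwarz inequality, $\|h\|_{1,\omega}\le2\sqrt s\|h\|_2+2\sigma$. Since $\|Ah\|\le2\eta$, \eqref{eq:nsp} yields
\[
\|h\|_2\le\frac23\|h\|_2+\frac{2\sigma}{3\sqrt s}+2C_A\eta .
\]
Both bounds follow.
\end{proof}

For probability vectors $p,q$ on a finite set, let $\KL(p|q)=\sum_ip_i\log(p_i/q_i)\ge0$. The next result is proved in Appendix~\ref{app}.

\begin{theorem}[\textbf{Sampling $\Rightarrow$ lower energy bound}]\label{thm:entropy}
There is an absolute constant $C_*$ with the following property. Let $q$ be a positive probability vector on a finite set $I$, and let $a_i\colon\cT\to\cH_2$, $i\in I$, be measurable with $\|a_i(t)\|\le1$. Write $a_p=\sum_ip_ia_i$. Let $\vartheta\in(0,1/2]$ and $\gamma\in(0,1)$, and draw $t_1,\dots,t_m$ independently from $\nu$. With probability at least $1-\gamma$, every probability vector $p$ on $I$ satisfies
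\[
\int\|a_p\|^2\diff\nu\le C_*\Big(\frac1m\sum_{k=1}^m\|a_p(t_k)\|^2+\vartheta+\frac{\KL(p|q)\log(2/\vartheta)+\log(2/\gamma)}m\Big).
\]
\end{theorem}

\begin{lemma}\label{lem:tail}
If $Y_1,\dots,Y_m$ are i.i.d.\ with values in $[0,K]$, then with probability at least $1-\gamma$ we have $\frac1m\sum_kY_k\le2\bE Y_1+K\log(1/\gamma)/m$.
\end{lemma}
\begin{proof}
Since $e^t\le1+2t$ on $[0,1]$, we have $\bE\exp(\sum_kY_k/K)\le\exp(2m\bE Y_1/K)$. Apply Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of its consequences}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_t=f_\nu(t)^{-1/2}F_t\Phi^*\iota$. Then $\|X_te_i\|\le B\omega_i$ for the canonical vectors $e_i$, and $\int\|X_tx\|^2\diff\nu=\|Gx\|_2^2$. Let $Z$ be the set of fourth roots of unity. On $I=\Lambda\times Z$ define
\[
a_{i,z}(t)=\frac{zX_te_i}{B\omega_i},\qquad q_{i,z}=\frac{\omega_i^2}{4\omega(\Lambda)},
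\]
so that $a_q=0$. We work on the event of Theorem~\ref{thm:entropy} with $\vartheta=(2+100C_*\tau)^{-1}$.

Let $x\in\ell^2(\Lambda)$ satisfy $\|x\|_2=1$ and $\|x\|_{1,\omega}\le3\sqrt s$. Splitting real and imaginary parts according to their sign, write $x_i=\sum_{z}zx_{i,z}$ with $x_{i,z}\ge0$, $\sum_zx_{i,z}^2=|x_i|^2$ and $\sum_zx_{i,z}\le\sqrt2|x_i|$. The numbers $p'_{i,z}=\omega_ix_{i,z}/(5\sqrt s)$ have sum $h\le3\sqrt2/5<1$. The probability vector $p=p'+(1-h)q$ satisfies $a_p(t)=X_tx/(5B\sqrt s)$, and hence $\int\|a_p\|^2\diff\nu\ge1/(25\tau)$. By Jensen's inequality,
\[
\KL(p|q)\le\log\sum_{i,z}\frac{p_{i,z}^2}{q_{i,z}}=\log\Big(\frac{4\omega(\Lambda)}{25s}+1-h^2\Big)\le\log\Big(2+\frac{\omega(\Lambda)}s\Big).
\]
We have $C_*\vartheta\le1/(100\tau)$ and $\log(2/\vartheta)\lesssim\log(2+\tau)$. If $C_0$ is large, \eqref{eq:m} and Theorem~\ref{thm:entropy} therefore give
\[
\frac1{25\tau}\le\frac{C_*}{25B^2s}\cdot\frac1m\sum_{k}\|X_{t_k}x\|^2+\frac1{50\tau}.
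\]
Since $\frac1m\sum_k\|X_{t_k}x\|^2\le c_\nu^{-1}\|Ax\|^2$, this implies $1\le C_A\|Ax\|$ with $C_A=(2C_*/c_\nu)^{1/2}\|G^{-1}\|$. By homogeneity, \eqref{eq:nsp} holds whenever $\|x\|_{1,\omega}\le3\sqrt s\|x\|_2$, and for the other vectors it is trivial. Lemma~\ref{lem:nsp} with $x^\circ=Px^\dagger$ proves (i).

For (ii), let $Y_k=\|F_{t_k}\Phi^*P^\perp x^\dagger\|^2\le C_F^2r^2$. As $f_\nu\le1$, we have $\bE Y_k\le\|F\Phi^*P^\perp\|^2r^2$. By \eqref{eq:m}, $m\ge\|G^{-1}\|^2\log(1/\gamma)$. Lemma~\ref{lem:tail} then gives $\|AP^\perp x^\dagger\|\le C_3\|G^{-1}\|^{-1}r$ with probability at least $1-\gamma$. The last estimate follows from (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qd}]
Apply Theorem~\ref{thm:main}(i) to the operators $F_t\Phi^*W^\zeta$ on $\ell^2(\Lambda)$ and to the unknown $W^{-\zeta}Px^\dagger$. The coherence is at most $B\max\{1,2^{(\zeta b-d)j_0}\}$, and the new matrix $G$ satisfies $\|G^{-1}\|^2\le c^{-1}2^{2(1-\zeta)bj_0}$.
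\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
We use \cite[Theorem 3.1]{BLLMR}: there is $c'>0$ such that, in the stated range of $n$ and $k$, if the rows of the $M\times M$ Walsh matrix are kept independently with probability at most $c'(s/M)\log s\log(M/s)$, then with probability $1-o(1)$ the kernel of the resulting matrix contains a nonzero $s$-sparse vector.

Let $\cH_1=\bC^M$ and $\cT=\{0\}\cup[M]$. Let $\mu=\nu$ give mass $1/(K^2M)$ to each $t\in[M]$ and the remaining mass to $0$. Let $F_0=0$, and let $F_t$ be the $t$-th Walsh row, with entries $\pm1$. Then $G=K^{-1}I$. Let $\pi_m$ be the probability that no nonzero $s$-sparse vector is annihilated by $m$ samples; it is nondecreasing in $m$. Take a Poisson number $m'$ of samples, with mean $2m$. The rows then appear independently, each with probability at most $2m/(K^2M)$, so $\bE\pi_{m'}=o(1)$ if $c=c'/2$. Finally, $\bP(m'\ge m)\ge1-e^{-m/4}\ge1/5$, whence $\pi_m\le5\,\bE\pi_{m'}$.
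\end{proof}

\subsection{Projections of wavelets}\label{sec:prelim-radon}
We use the following standard facts; see \cite[Chapters 2 and 3]{Me} for the first two, and \cite[Section II.5]{Nat} and \cite[Section 5.7]{AFST} for the third.
\begin{enumerate}
\item[(W1)] We have $\phi_{j,n}=2^j\psi(2^j(\cdot-a))$, where $a\in\supp\phi_{j,n}$ and $\psi$ belongs to a finite subset of $C_c^2(\bR^2)$. The supports at scale $j$ lie in squares of side $\asymp2^{-j}$ with bounded overlap. For $j\ge1$, $\phi_{j,n}$ is orthogonal to affine functions. The projection onto the scales $j\le j_0$ enlarges supports by $O(2^{-j_0})$.
\item[(W2)] $\|\Phi^*x\|_{H^b}^2\asymp\sum_{j,n}2^{2bj}|x_{j,n}|^2$, uniformly for $|b|\le1$.
\item[(R)] For $u\in L^2(\cB_{\rho_0})$ we have $\|Fu\|_{L^2(\bT\times\bR)}\asymp\|u\|_{H^{-1/2}}$ and $\|F_\theta u\|_{L^2}\lesssim\|u\|_{L^2}$. Moreover, $\|F_\theta\phi_{j,n}\|_{L^2}\lesssim2^{-j/2}$.
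\end{enumerate}
The two transforms are related by
\begin{equation}\label{eq:rebin}
\cD_\theta u(\alpha)=\cR_{\theta+\alpha-\pi/2}u(\rho\sin\alpha),\qquad|\alpha|<\pi/2 .
\end{equation}
In particular, for $u\in\cH_1$ the function $\cD_\theta u$ is supported in $[-\alpha_0,\alpha_0]$, where $\alpha_0=\arcsin(\rho_0/\rho)<\pi/2$.

The next lemma says that the projection of a wavelet is a slowly changing profile that travels along the detector.

\begin{lemma}\label{lem:profile}
There are smooth functions $p_a\colon\bT\to\bR$, $|a|\le\rho_0$, with these properties.
\begin{enumerate}
\item[(a)] If $a\ne a'$, then $p_a-p_{a'}$ takes each value at most twice.
\item[(b)] Let $\phi_{j,n}$ and $a$ be as in {\rm(W1)}, and let $\delta=2^{-j}$. The function $g(\theta,v)=F_\theta\phi_{j,n}(p_a(\theta)+\delta v)$ is supported in $|v|\lesssim1$, and $\|g\|_{C^2(\bT\times\bR)}\lesssim1$.
\end{enumerate}
\end{lemma}
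\begin{proof}
For $F=\cR$ take $p_a(\theta)=a\cdot e_\theta$. Then $g(\theta,v)=\cR_\theta\psi(v)$, and both claims are clear.

For $F=\cD$ identify $\bR^2$ with $\bC$ and write $\rho e^{i\theta}-a=R_a(\theta)e^{i(\theta+p_a(\theta))}$, with $|p_a|\le\alpha_0$ and $R_a\ge\rho-\rho_0$. The functions $p_a$ and $R_a$ are bounded in $C^2$, uniformly in $a$. Modulo $2\pi$, the difference $p_a-p_{a'}$ is the argument of $(z-a)/(z-a')$ at $z=\rho e^{i\theta}$. A level set of this argument lies on a circle or a line through $a$ and $a'$. As $|a|<\rho$, it meets the circle $|z|=\rho$ in at most two points. This proves (a).

Where $|p_a+\delta v|<\pi/2$, an affine change of the integration variable gives
\[
g(\theta,v)=\int_\bR\psi\Big(e^{i(\theta+p_a(\theta)+\delta v)}\Big(t-iR_a(\theta)\frac{\sin\delta v}\delta\Big)\Big)\diff t .
\]
Moreover, $g$ vanishes unless $|p_a+\delta v|\le\alpha_0$. In that region $|\delta v|\le2\alpha_0<\pi$, so $|\sin\delta v|\gtrsim\delta|v|$, and the integrand vanishes unless $|t|+|v|\lesssim1$. For such $t$ and $v$, the first and second derivatives in $(\theta,v)$ of the argument of $\psi$ are bounded uniformly in $\delta\le1$. This proves (b).
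\end{proof}

\subsection{The filtered energy}
Set $L=2^{j_0}$ and $\kappa=1-\zeta$. For $f\in L^2(\bR)$ define
\[
\|f\|_w^2=\int_\bR w(\sigma)|\widehat f(\sigma)|^2\diff\sigma,\qquad w(\sigma)=\Big(\frac{1+\sigma^2}{1+\sigma^2/L^2}\Big)^{\kappa/2},
\]
and let $\langle\cdot,\cdot\rangle_w$ be the corresponding inner product. The weight $w$ is even and nondecreasing in $|\sigma|$, and $w\le\min\{L,\jb\sigma\}^\kappa$. Differentiating $\log w$ shows that
\begin{equation}\label{eq:symbol}
|w'(\sigma)|\lesssim\kappa\jb\sigma^{\kappa-1},\qquad|w''(\sigma)|\lesssim\kappa\jb\sigma^{\kappa-2}.
\end{equation}
For a finitely supported $z\in\ell^2(\Gamma)$, the \emph{filtered energy} is
\[
E_z(\theta)=\|F_\theta\Phi^*W^\zeta z\|_w^2 .
\]
We show that its variation is controlled by $\|z\|_1^2$, while its mean controls $\|z\|_2^2$.

\begin{proposition}[\textbf{Bounded variation}]\label{prop:bv}
The function $E_z$ is of class $C^1$, and $\int_\bT|E_z'|\lesssim\|z\|_1^2$.
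\end{proposition}
\begin{proof}
Take two basis functions $\phi_1,\phi_2$, possibly equal. Let $\delta_l,a_l,g_l$ be as in Lemma~\ref{lem:profile}, and assume $\epsilon=\delta_1/\delta_2\le1$. After expanding $E_z$, it suffices to show that
\[
K(\theta)=(\delta_1\delta_2)^{-\zeta/2}\langle F_\theta\phi_1,F_\theta\phi_2\rangle_w
\]
is $C^1$ with $\int_\bT|K'|\lesssim1$. The Fourier transform of $F_\theta\phi_l$ is $\delta_le^{-i\sigma p_{a_l}(\theta)}\widehat g_l(\theta,\delta_l\sigma)$, where the hat refers to $v$. Substituting $\xi=\delta_2\sigma$, we find $K(\theta)=k(\theta,Y(\theta))$, where $Y=(p_{a_1}-p_{a_2})/\delta_2$ and
\begin{gather*}
k(\theta,y)=\epsilon^{1-\zeta/2}\int_\bR\widetilde w(\xi)H(\theta,\xi)e^{-i\xi y}\diff\xi,\\
\widetilde w(\xi)=\delta_2^\kappa w(\xi/\delta_2),\qquad H(\theta,\xi)=\widehat g_1(\theta,\epsilon\xi)\overline{\widehat g_2(\theta,\xi)} .
\end{gather*}
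By Lemma~\ref{lem:profile}(b), $|\partial_\xi^n\widehat g_l|\lesssim\jb\xi^{-2}$ for $n\le2$ and $|\partial_\theta\widehat g_l|\lesssim\jb\xi^{-1}$. Since $\epsilon\le1$, it follows that
\[
|\partial_\xi^nH|\lesssim\jb{\epsilon\xi}^{-2}\jb\xi^{-2}\quad(n\le2),\qquad|\partial_\theta H|\lesssim\jb{\epsilon\xi}^{-2}\jb\xi^{-1}.
\]
We have $\widetilde w\le\jb\xi^\kappa$. By \eqref{eq:symbol}, the function $b(\xi)=\xi\widetilde w(\xi)$ satisfies $|b|+|b'|\lesssim\jb\xi^{1+\kappa}$ and $|b''|\lesssim\kappa|\xi|^{\kappa-1}$. Consequently
\[
|\widetilde w\,\partial_\theta H|+\sum_{n=0}^2|\partial_\xi^n(bH)|\lesssim\jb\xi^{-\zeta}\jb{\epsilon\xi}^{-2}+\kappa|\xi|^{\kappa-1}\mathbf 1_{|\xi|\le1}.
\]
The integral of the right-hand side is at most $\int|\xi|^{-\zeta/2}\jb{\epsilon\xi}^{-2}\diff\xi+2\lesssim\epsilon^{\zeta/2-1}$, which cancels the prefactor in $k$. Hence $k$ is $C^1$ and, integrating by parts twice in $\xi$ for the second bound,
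\[
|\partial_\theta k|\lesssim1,\qquad|\partial_yk|\lesssim(1+y^2)^{-1}.
\]
By Lemma~\ref{lem:profile}(a), either $Y\equiv0$ or $Y$ takes each value at most twice. The change of variables formula with multiplicity gives
\[
\int_\bT|K'|\lesssim1+\int_\bT\frac{|Y'(\theta)|}{1+Y(\theta)^2}\diff\theta\le1+2\int_\bR\frac{\diff y}{1+y^2}\lesssim1.\qedhere
\]
\end{proof}

\begin{proposition}[\textbf{Mean energy}]\label{prop:mean}
For $z\in\ell^2(\Lambda)$ we have $\int_\bT E_z\gtrsim\|z\|_2^2$.
\end{proposition}
\begin{proof}
Let $u=\Phi^*W^\zeta z$. By (W2), $\|u\|_{H^{-\zeta/2}}\asymp\|z\|_2$ and $\|u\|_{H^1}^2\lesssim L^{2+\zeta}\|z\|_2^2$.

\emph{Parallel beam.} For $T\ge1$, the Fourier slice theorem gives
\[
\int_\bT\|\cR_\theta u\|_w^2\diff\theta=4\pi\int_{\bR^2}\frac{w(|\xi|)}{|\xi|}|\widehat u|^2\diff\xi\ge\frac{4\pi}{\jb T}\int_{|\xi|\le TL}\jb\xi^{-\zeta}|\widehat u|^2\diff\xi .
\]
The last integral is at least $\|u\|_{H^{-\zeta/2}}^2-(TL)^{-2-\zeta}\|u\|_{H^1}^2\ge(c-CT^{-2})\|z\|_2^2$. We take for $T$ a large constant.

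\emph{Fan beam.} It suffices to prove that
\begin{equation}\label{eq:compare}
\int_\bT\|\cR_\theta u\|_w^2\diff\theta\lesssim\int_\bT\|\cD_\theta u\|_w^2\diff\theta .
\end{equation}
For $f\in L^2(\bT)$ put $\|f\|_w^2=\sum_{n\in\bZ}w(n)|\widehat f(n)|^2$. Consider a linear map from functions on $\bR$ to functions on $\bT$, or conversely, that is bounded on $L^2$ and on $H^1$. We claim that it is bounded for $\|\cdot\|_w$, uniformly in $L$ and $\kappa$. Indeed, the weight $w_2=(1+\sigma^2)/(1+\sigma^2/L^2)\asymp\min\{L,\jb\sigma\}^2$ defines a norm that is uniformly equivalent to $\inf_{f=f_0+f_1}(L\|f_0\|_{L^2}+\|f_1\|_{H^1})$. So the map is bounded for the weights $1$ and $w_2$, and hence for $w=w_2^{\kappa/2}$ by interpolation of weighted $L^2$ spaces \cite[Theorem 5.4.1]{BL}.

Fix $\chi\in C_c^\infty(-\pi/2,\pi/2)$ equal to $1$ on $[-\alpha_0,\alpha_0]$. The claim applies to the map $T_1$ that sends $f\in L^2(\bR)$ to the $\pi$-antiperiodic extension of $\chi f$. It also applies to the map $T_2$ that sends $f\in L^2(\bT)$ to $(\chi f)(\arcsin(\cdot/\rho))$, extended by zero. On $\bT^2$ define
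\[
U(\varphi,\alpha)=\sgn(\cos\alpha)\,\cR_\varphi u(\rho\sin\alpha),\qquad V(\theta,\alpha)=U(\theta+\alpha-\pi/2,\alpha).
\]
Then $\cR_\varphi u=T_2U(\varphi,\cdot)$. By \eqref{eq:rebin} and the identity $\cR_{\varphi+\pi}u(-y)=\cR_\varphi u(y)$, we also have $V(\theta,\cdot)=T_1\cD_\theta u$.

Expand $U=\sum c_{l,n}e^{i(l\varphi+n\alpha)}$, so that $V=\sum(-i)^lc_{l,n}e^{i(l\theta+(l+n)\alpha)}$. Since $U(\varphi,\pi-\alpha)=-U(\varphi,\alpha)$, we have $|c_{l,n}|=|c_{l,-n}|$. As $\max\{|l+n|,|l-n|\}\ge|n|$,
\[
\sum_{l,n}w(l+n)|c_{l,n}|^2=\sum_{l,n}\frac{w(l+n)+w(l-n)}2|c_{l,n}|^2\ge\frac12\sum_{l,n}w(n)|c_{l,n}|^2 .
\]
This means that $\int\|U(\varphi,\cdot)\|_w^2\diff\varphi\le2\int\|V(\theta,\cdot)\|_w^2\diff\theta$. The bounds for $T_1$ and $T_2$ now give \eqref{eq:compare}.
\end{proof}

\subsection{Recovery from balanced angles}
\begin{lemma}\label{lem:quad}
Let the angles be $N$-balanced, and let $E\in C^1(\bT)$ be nonnegative with mean $\overline E$. Then
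\[
\overline E\le\frac2m\sum_kE(\theta_k)+\frac1N\int_\bT|E'|,\qquad\frac1m\sum_kE(\theta_k)\le2\overline E+\frac2N\int_\bT|E'| .
\]
\end{lemma}
\begin{proof}
Let $E_-$ and $E_+$ be the averages, over the $N$ arcs, of the infimum and of the supremum of $E$ on each arc. Then $E_-\le\overline E\le E_+$ and $E_+-E_-\le N^{-1}\int|E'|$. Since the angles are balanced, $E_-/2\le\frac1m\sum_kE(\theta_k)\le2E_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
(i) We first show that
\begin{equation}\label{eq:nsp-radon}
\|z\|_2\le\frac{\|z\|_1}{3\sqrt s}+CL^{\kappa/2}\|AW^\zeta z\|,\qquad z\in\ell^2(\Lambda).
\end{equation}
Propositions~\ref{prop:bv} and~\ref{prop:mean}, Lemma~\ref{lem:quad} and the bound $w\le L^\kappa$ give
\[
\|z\|_2^2\lesssim L^\kappa\|AW^\zeta z\|^2+N^{-1}\|z\|_1^2 .
\]
This proves \eqref{eq:nsp-radon} if $N\ge C_0s$ and $C_0$ is large.

Suppose instead that $N\ge C_0L$. Let $u=\Phi^*W^\zeta z$ and $E(\theta)=\|F_\theta u\|_{L^2}^2$. Both transforms commute with rotations, so $\partial_\theta F_\theta u=F_\theta\Omega u$, where $\Omega=x_1\partial_2-x_2\partial_1$. By (R) and (W2),
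\[
\|F\Omega u\|\lesssim\|\Omega u\|_{H^{-1/2}}\lesssim\|u\|_{H^{1/2}}\lesssim L\|u\|_{H^{-1/2}}\lesssim L\|Fu\| .
\]
Hence $\int|E'|\le2\|Fu\|\|F\Omega u\|\lesssim L\overline E$, and for large $C_0$ Lemma~\ref{lem:quad} gives $\overline E\le4\|AW^\zeta z\|^2$. On the other hand, $\|z\|_2^2\le L^\kappa\|W^{\zeta-1}z\|_2^2\lesssim L^\kappa\overline E$. So \eqref{eq:nsp-radon} holds in this case too.

Lemma~\ref{lem:nsp}, applied to $AW^\zeta$ and $x^\circ=W^{-\zeta}Px^\dagger$, gives \eqref{eq:rec1}. Estimate \eqref{eq:rec2} follows because $\|W^\zeta\|\le L^{\zeta/2}$ on $\ell^2(\Lambda)$.

To prove \eqref{eq:adm}, we use Proposition~\ref{prop:bv} with $\zeta=1$, for which $w\equiv1$. Together with Lemma~\ref{lem:quad}, (R) and (W2), it gives
\[
\|Ax\|^2\lesssim\|W^{-1}x\|_2^2+N^{-1}\|W^{-1}x\|_1^2
\]
for finitely supported $x\in\ell^2(\Gamma)$. Since $A$ is bounded, this extends to all $x$ by truncation. Take $x=P^\perp x^\dagger$.

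(ii) Each arc contains $\lfloor m/N\rfloor$ or $\lceil m/N\rceil$ equispaced angles, which suffices if $m\ge N$. For random angles, the count in an arc is binomial with mean $m/N$. By Chernoff's bounds it leaves $[m/(2N),2m/N]$ with probability at most $2e^{-m/(8N)}\le\gamma/N$.

(iii) The variables $Y_k=\|F_{\theta_k}\Phi^*P^\perp x^\dagger\|_{L^2}^2$ satisfy $Y_k\lesssim r^2$ and $\bE Y_k\lesssim r^2/L$, by (R) and (W2). Apply Markov's inequality or Lemma~\ref{lem:tail}, according to which term attains the minimum in $\Theta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Take $s=\lfloor N/C_0\rfloor\asymp N$ and $r=CL^{-a}$. With constants depending on $a,p,C$, both $r$ and $L^{1/2}\beta$ are of order $\beta^{2a/(2a+1)}$. Moreover,
\[
\|W^{-1}P^\perp x^\dagger\|_1\le L^{-1/2}\big(\sigma_s(x^\dagger)_1+\sqrt s\,r\big).
\]
So $\eta$ satisfies \eqref{eq:adm} if $C'$ is large. The claim follows from \eqref{eq:rec2} and $\sigma_s(Px^\dagger)_1\le\sigma_s(x^\dagger)_1$.
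\end{proof}

\subsection{The lower bounds}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $u=\Phi^*x\in V_{j_0}\cap L^2(\cB_1)$ and $\beta=\max_k\|F_{\theta_k}u\|_{L^2}$. The data $y=0$ are compatible with both $u$ and $0$ at this noise level. Stability and the triangle inequality give
\begin{equation}\label{eq:test}
\|W^{-\zeta}x\|_2\le K\Big(\frac{\|W^{-\zeta}x\|_1}{\sqrt s}+2L^{(1-\zeta)/2}\max_k\|F_{\theta_k}u\|_{L^2}\Big).
\end{equation}
We test this inequality on a thin wave packet whose frequencies lie in the gap.

Put $\lambda=8/\Delta>2$. We may assume that $\lambda<s$ and that $s$ exceeds a large constant, since otherwise the bound on $\Delta$ is trivial. Set
\[
\delta=L^{-5/6},\qquad\varrho=\frac1{2\lambda},\qquad\epsilon=\sqrt{\lambda/s}.
\]
Since $\lambda<s\le L^{1/3}$, we have $\lambda^2\delta\le L^{-1/6}\le\epsilon$ and $\delta\le2\varrho$.

\emph{The packet.} Let $\theta_*$ be the midpoint of the longest empty arc. Choose orthonormal coordinates $X=(X_1,X_2)$ whose first axis is along $e_{\theta_*}$ if $F=\cR$, and along $e_{\theta_*-\pi/2}$ if $F=\cD$. Fix $h$ with $\|h\|_{L^2}=1$ and $\widehat h\in C_c^\infty((1,2)\times(-1,1))$. Fix also $\chi\in C_c^\infty(\cB_1)$ with values in $[0,1]$ and equal to $1$ on $\cB_{1/2}$. Define
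\[
v(X)=\frac1{\sqrt\lambda\,\delta}\,h\Big(\frac{X_1}\delta,\frac{X_2}{\lambda\delta}\Big),\qquad\widetilde v=\chi(\cdot/\varrho)\,v,\qquad\widetilde x=\Phi\widetilde v,\qquad x=P\widetilde x .
\]
By (W1), $u=\Phi^*x$ is supported in $\cB_1$, because $\varrho<1/4$ and $L$ is large. As $h$ is a Schwartz function, for $|X|\ge\varrho/2$ we have
\[
|v(X)|\lesssim\delta^{-1}\Big(\frac{\lambda\delta}{|X|}\Big)^{18}=\delta^{-1}(4\lambda^2\delta)^{18}\Big(\frac\varrho{2|X|}\Big)^{18}.
\]
It follows that
\begin{equation}\label{eq:cut}
|v(X)-\widetilde v(X)|\lesssim L^{-2}\jb X^{-2},\qquad X\in\bR^2 .
\end{equation}

\emph{Its coefficients.} We have $\|\widetilde v\|_{L^1}\lesssim\sqrt\lambda\,\delta$ and $\|\nabla^2\widetilde v\|_{L^1}\lesssim\sqrt\lambda/\delta$. By (W1), $\sum_n|\widetilde x_{j,n}|\lesssim2^j\|\widetilde v\|_{L^1}$. For $j\ge1$, the vanishing moments and the second order Poincar\'e inequality in $L^1$ on each square also give $\sum_n|\widetilde x_{j,n}|\lesssim2^{-j}\|\nabla^2\widetilde v\|_{L^1}$. Thus
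\[
\sum_n|\widetilde x_{j,n}|\lesssim\sqrt\lambda\min\{2^j\delta,(2^j\delta)^{-1}\},\qquad j\ge0 .
\]
Summing over $j$, and using $L\delta=L^{1/6}\ge\sqrt s$, we obtain
\begin{equation}\label{eq:l1}
\|W^{-\zeta}x\|_1\lesssim\delta^{\zeta/2}\sqrt\lambda,\qquad\|P^\perp\widetilde x\|_1\lesssim\frac{\sqrt\lambda}{L\delta}\le\epsilon .
\end{equation}
Since $\|v\|_{L^2}=1$ and $\widehat v$ is supported in $|\xi|\le3/\delta$, we have $\|v\|_{H^{-\zeta/2}}\gtrsim\delta^{\zeta/2}$. By (W2), \eqref{eq:cut} and \eqref{eq:l1},
\begin{equation}\label{eq:l2}
\|W^{-\zeta}x\|_2\ge c\,\delta^{\zeta/2}-CL^{-2}-CL^{-\zeta/2}\epsilon\ge\delta^{\zeta/2}(c-2C\epsilon).
\end{equation}

\emph{Its projections.} Consider a measured line that meets $\cB_\varrho$. If $F=\cR$, its normal makes an angle of at least $\Delta/2=4/\lambda$ with the first axis. If $F=\cD$, \eqref{eq:rebin} shows that its parameter $\alpha$ satisfies $\rho|\sin\alpha|\le\varrho$. Hence $|\alpha|\le1/\lambda$, and that angle is at least $3/\lambda$. The support of $\widehat v$ lies within the angle $1/\lambda$ of the first axis. By the Fourier slice theorem, $v$ has integral zero over the line, so by \eqref{eq:cut} the integral of $\widetilde v$ is $O(L^{-2})$. On the other measured lines $\widetilde v$ vanishes. Therefore $\|F_{\theta_k}\widetilde v\|_{L^2}\lesssim L^{-2}$, and by (R) and \eqref{eq:l1},
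\begin{equation}\label{eq:data}
\max_k\|F_{\theta_k}u\|_{L^2}\lesssim L^{-2}+L^{-1/2}\|P^\perp\widetilde x\|_1\lesssim L^{-1/2}\epsilon .
\end{equation}

Insert \eqref{eq:l1}, \eqref{eq:l2} and \eqref{eq:data} into \eqref{eq:test}, and divide by $\delta^{\zeta/2}\ge L^{-\zeta/2}$. The result is $1\lesssim K\epsilon$, that is, $\Delta\le C_2K^2/s$. The bound on $m$ follows from $\Delta\ge\pi/m$.

(ii) Let $N=\lfloor\pi s/(2C_2K^2)\rfloor$, which is at least $4$ if $C_3$ is large. Split $\bR/\pi\bZ$ into $N$ equal arcs, and let $Z$ count those that contain no angle. By (i), stability forces $Z=0$. We have $\bE Z=N(1-1/N)^m\ge Ne^{-2m/N}$. Moreover $\bE Z^2\le\bE Z+(\bE Z)^2$, because $1-2/N\le(1-1/N)^2$. Hence
\[
\gamma\ge\bP(Z>0)\ge\frac{(\bE Z)^2}{\bE Z^2}\ge\frac{\bE Z}{1+\bE Z}.
\]
So $\bE Z\le2\gamma$ and $m\ge\frac N2\log\frac N{2\gamma}$, which implies the claim.
\end{proof}

\appendix
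\section{Proof of Theorem~\ref{thm:entropy}}\label{app}

The argument is a randomized version of the entropic descent of \cite{BIK}. In the first two subsections, the points $t_1,\dots,t_{2m}\in\cT$ are fixed.

\subsection{Descent along Gaussian directions}
Let $V$ be the real span of the vectors $a_i(t_k)$. It is a finite-dimensional Euclidean space for $(f,f')=\operatorname{Re}\langle f,f'\rangle$. Set $\eta_\ell=2^{-\ell}$, and let $\ell_*\ge1$ be the least integer with $\eta_{\ell_*}^2\le\vartheta$. Let $g=(g_{\ell,k,n})$, with $\ell\in[\ell_*]$, $k\in[2m]$ and $n\ge1$, be independent standard Gaussian vectors in $V$.

A \emph{record of depth $\ell$} is a family $b=(b_{l,k})_{l\in[\ell],k\in[2m]}$ of finite, possibly empty, words in the alphabet $\{\pm1\}$. We denote its total length by $|b|$. Together with $g$, it determines a probability vector $q^{b}$ on $I$ through
\[
q^{b}_i\ \propto\ q_i\exp\Big(\sum_{l,k}\ \sum_{n\le|b_{l,k}|}\frac{\eta_l}{10}\,b_{l,k}(n)\,\big(g_{l,k,n},a_i(t_k)\big)\Big).
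\]

\begin{lemma}\label{lem:descent}
For every probability vector $p$ there are records $b^\ell$ of depth $\ell\in[\ell_*]$, depending measurably on $g$, such that almost surely
\begin{equation}\label{eq:approx}
\max_{k\in[2m]}\|a_p(t_k)-a_{q^{b^\ell}}(t_k)\|\le\eta_\ell,
\end{equation}
and $\sum_\ell\eta_\ell^2\,\bE_g|b^\ell|\le40\KL(p|q)$.
\end{lemma}
\begin{proof}
Start with empty words and go through the levels $\ell=1,\dots,\ell_*$. At level $\ell$, let $b$ be the current record and $v=q^b$. If $b$ satisfies \eqref{eq:approx}, set $b^\ell=b$ and pass to the next level. Otherwise, take the least $k$ for which $d=a_p(t_k)-a_v(t_k)$ has norm larger than $\eta_\ell$. Let $g'=g_{\ell,k,|b_{\ell,k}|+1}$, append the sign $\sigma$ of $(g',d)$ to the word $b_{\ell,k}$, and repeat.

The index of $g'$ is determined by the previous steps and has not been used in them. So, conditionally on those steps, $g'$ is a standard Gaussian vector. Let $v^+$ be the new probability vector and $\lambda=\eta_\ell/10$. A direct computation gives
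\begin{gather*}
\KL(p|v^+)-\KL(p|v)=-\lambda|(g',d)|+\Psi_\sigma,\\
\Psi_\pm=\log\sum_iv_i\exp\big(\pm\lambda(g',a_i(t_k)-a_v(t_k))\big).
\end{gather*}
By Jensen's inequality $\Psi_\pm\ge0$, and so $\Psi_\sigma\le\Psi_++\Psi_-$. Since $\|a_i-a_v\|\le2$, Jensen's inequality and the Gaussian moment generating function show that $\Psi_+$ and $\Psi_-$ each have conditional mean at most $2\lambda^2$. The conditional mean of the increment is therefore at most
\[
-\sqrt{2/\pi}\,\lambda\eta_\ell+4\lambda^2\le-\eta_\ell^2/30 .
\]
Let $T_\ell$ be the number of steps made at level $\ell$. We sum the increments over the first $n$ steps, use $\KL\ge0$, and let $n\to\infty$. This gives $\sum_\ell\eta_\ell^2\,\bE_gT_\ell\le30\KL(p|q)$. In particular, the procedure ends almost surely. Finally, $|b^\ell|=\sum_{l\le\ell}T_l$ and $\sum_{\ell\ge l}\eta_\ell^2\le\frac43\eta_l^2$.
\end{proof}

\subsection{Comparison of two halves of a sample}
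From each pair $\{k,k+m\}$, $k\in[m]$, choose one index by a fair coin toss, independently of the other pairs and of $g$. Let $J$ be the set of chosen indices and $J'=[2m]\setminus J$.

\begin{lemma}\label{lem:halves}
There is an absolute constant $C\ge144$ such that, with probability at least $1-\gamma/2$ over $J$, every probability vector $p$ satisfies
\begin{equation}\label{eq:halves}
\sum_{k\in J'}\|a_p(t_k)\|^2\le C\Big(\sum_{k\in J}\|a_p(t_k)\|^2+m\vartheta+\KL(p|q)\log\frac2\vartheta+\log\frac2\gamma\Big).
\end{equation}
\end{lemma}
\begin{proof}
For $S\subseteq[2m]$ let $D(S)=|S\cap J'|-3|S\cap J|$. A pair contributes to $\bE_Je^{D(S)/2}$ the factor $1$, $(e^{1/2}+e^{-3/2})/2$ or $e^{-1}$, according to whether it has $0$, $1$ or $2$ elements in $S$. None of these exceeds $1$, so $\bE_Je^{D(S)/2}\le1$.

For a record $b$ of depth $\ell$, define
\[
S_\ell(b)=\{k:\|a_{q^b}(t_k)\|>2\eta_\ell\},\qquad\pi_\ell(b)=(1-\vartheta)^{2m\ell}(\vartheta/2)^{|b|}.
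\]
The weights $\pi_\ell(b)$ sum to one over the records of depth $\ell$. Hence the quantity
\[
Z_\ell=\bE_g\sum_b\pi_\ell(b)\,e^{D(S_\ell(b))/2}
\]
satisfies $\bE_JZ_\ell\le1$. By Markov's inequality, with probability at least $1-\gamma/2$ we have $Z_\ell\le2^{\ell+1}/\gamma$ for all $\ell$. This event does not depend on $p$, and we fix $J$ in it.

Given $p$, let $S_\ell=S_\ell(b^\ell)$, with $b^\ell$ as in Lemma~\ref{lem:descent}. We keep only the term $b=b^\ell$ in $Z_\ell$ and apply Jensen's inequality. Since $-\log(1-\vartheta)\le2\vartheta$, we get
\begin{equation}\label{eq:disc}
\frac12\bE_gD(S_\ell)\le\log\frac{2^{\ell+1}}\gamma+4m\ell\vartheta+\log\frac2\vartheta\;\bE_g|b^\ell| .
\end{equation}
Let $f_k=\|a_p(t_k)\|\in[0,1]$. By \eqref{eq:approx}, $\{k:f_k>3\eta_\ell\}\subseteq S_\ell\subseteq\{k:f_k>\eta_\ell\}$. It follows that
\[
\frac{f_k^2-9\vartheta}{36}\le\sum_{\ell=1}^{\ell_*}\eta_\ell^2\,\mathbf 1_{k\in S_\ell}\le\frac43f_k^2 .
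\]
Indeed, the upper bound is a geometric sum. The lower bound is trivial if $f_k\le3\eta_{\ell_*}$, and otherwise the least $\ell$ with $f_k>3\eta_\ell$ satisfies $f_k\le6\eta_\ell$. Using the lower bound on $J'$ and the upper bound on $J$, we obtain
\[
\sum_{k\in J'}f_k^2\le9m\vartheta+144\sum_{k\in J}f_k^2+36\sum_\ell\eta_\ell^2D(S_\ell).
\]
Only the last sum depends on $g$. We take its expectation and apply \eqref{eq:disc} and Lemma~\ref{lem:descent}. As $\sum_\ell\ell\eta_\ell^2<\infty$, this proves \eqref{eq:halves}.
\end{proof}

\subsection{Symmetrization}
Now draw $t_1,\dots,t_{2m}$ independently from $\nu$. Exchanging $t_k$ with $t_{k+m}$ preserves their joint law. By Lemma~\ref{lem:halves}, with probability at least $1-\gamma/2$ inequality \eqref{eq:halves} holds for all $p$ with $J=[m]$.

Let $C_*=2C$, and let $\mathcal E$ be the event that the inequality of Theorem~\ref{thm:entropy} fails for some $p$. All terms are continuous in $p$. So $\mathcal E$ is measurable, and on $\mathcal E$ we can choose such a $p$ from a countable dense set, as a measurable function of $t_1,\dots,t_m$. For this $p$, the number $e_p=\int\|a_p\|^2\diff\nu$ exceeds $C_*(\log2)/m\ge8/m$. Since $\|a_p\|^2\in[0,1]$ has variance at most $e_p$, Chebyshev's inequality shows that
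\[
\frac1m\sum_{k=m+1}^{2m}\|a_p(t_k)\|^2\ge\frac{e_p}2
\]
with conditional probability at least $1-4/(me_p)\ge1/2$. When this happens, \eqref{eq:halves} fails for $J=[m]$. Hence $\bP(\mathcal E)/2\le\gamma/2$, and Theorem~\ref{thm:entropy} is proved. \qed

\end{document}
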